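\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\cB}{\mc B}
\newcommand{\cC}{\mc C}
\newcommand{\cK}{\mc K}
\newcommand{\cO}{\mc O}
\newcommand{\cT}{\mc T}
\newcommand{\cZ}{\mc Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\red}{\mathrm{red}}
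\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Torsors beyond the tame case]{Spaces of torsors on twisted curves for arbitrary finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Let $G$ be a finite flat group scheme over a locally noetherian scheme $S$. In \cite{AOV}, Abramovich, Olsson and Vistoli construct the stack $\cK_{g,n}(\cB G)$ of twisted stable maps to $\cB G$, whose objects are $G$-torsors on twisted curves. For linearly reductive $G$ they prove that this stack is \emph{syntomic} over $S$, that is, flat and locally of finite presentation with local complete intersection fibers \cite[Theorem 5.1]{AOV}. They deduce this from the same property for the stack $\Bun_G(\cC)=\underline{\Hom}_T(\cC,\cB G)$ of torsors on any family of twisted curves $\cC\to T$ \cite[Theorem 5.3]{AOV}. In \cite[\S1.3]{AOV} they ask what the right hypotheses for their results are.

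We determine exactly the group schemes for which each of these two conclusions holds. No commutativity is assumed. Say that a finite group scheme is \emph{involved} in $G$ if it is a quotient of a subgroup scheme of some geometric fiber of $G$ of characteristic $p>0$. Put
$$
B_r=\alpha_p\rtimes\mu_r,
$$
with $\mu_r$ acting by multiplication. Let $\cK^\circ_{g,n}(\cB G)\subset\cK_{g,n}(\cB G)$ be the open substack where the curve is smooth and has no stacky points. We always assume $2g-2+n>0$.

\begin{thm*}[Theorems \ref{T:relative} and \ref{T:absolute} below]\leavevmode
\begin{enumerate}
\item[(i)] The stack $\Bun_G(\cC)$ is syntomic over $T$ for every twisted curve $\cC$ over every $S$-scheme $T$ if and only if $\alpha_p$ is not involved in $G$.
\item[(ii)] Fix $(g,n)$ with $g\ge1$. The stack $\cK^\circ_{g,n}(\cB G)$ is syntomic over $S$ of relative dimension $3g-3+n$ if and only if neither $\alpha_p\times\alpha_p$ nor $B_p$ is involved in $G$.
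\item[(iii)] The stacks $\cK_{g,n}(\cB G)$ are syntomic over $S$ of relative dimension $3g-3+n$ for all $(g,n)$ if and only if neither $\alpha_p\times\alpha_p$ nor any $B_r$ with $r\nmid p-1$ is involved in $G$.
\end{enumerate}
\end{thm*}

Thus \cite[Theorem 5.1]{AOV} holds for a class much larger than that of \cite[Theorem 5.3]{AOV}. It contains all group schemes of order $p$, all finite flat subgroups of elliptic curves and of one-dimensional formal groups, and their Cartier duals.

In mixed characteristic the theorem settles the lifting problem for torsors on proper curves, with a single forbidden group.

\begin{cor*}[Corollary \ref{C:lift} below]
Let $R$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p$. Let $G$ be finite and flat over $R$, and fix $g\ge2$. Every $G_k$-torsor on a smooth projective curve of genus $g$ lifts, together with the curve, to a finite extension of $R$ if and only if $\alpha_p\times\alpha_p$ is not a subquotient of $G_k$.
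\end{cor*}

Along the way we answer \cite[Question 1.6]{AOV}, on the fibers of $\underline{\Hom}(\mc X,\mc Y)\to\underline{\Hom}(\mc X,Y)$ for a stack $\mc Y$ with finite diagonal and coarse space $Y$. Tameness of $\mc X$ does not make them finite. They are finite for all normal proper $\mc X$ and all twisted curves exactly when no stabilizer of $\mc Y$ contains $\alpha_p$.

\subsection{Plan of the paper}
Section \ref{S:groups} describes the groups in which the forbidden subquotients do not occur. Up to a diagonalizable subgroup and an \'etale quotient, such a group either has a Lie algebra of dimension at most one, or is Cartier dual to a group which does.

Section \ref{S:count} counts the local equations of a stack of torsors, and so reduces flatness to an upper bound on dimension. Section \ref{S:finite} proves the finiteness statement above.

Section \ref{S:main} proves the main theorem. When $\alpha_p$ is present the torsors on a single curve can have moduli, and one must show that curves with many torsors are correspondingly rare. For a one-dimensional Lie algebra this is done by deforming the curve. Flat duality then carries the bound over to the dual groups.

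Section \ref{S:example} treats genus one. It shows that for unrestricted $G$ every reduced singularity in characteristic $p$ occurs on $\cK_{1,1}(\cB G)_\red$.

\subsection{Earlier work and the limits of the result}
For \'etale $G$ the lifting statement is Grothendieck's \cite{SGA1}, and for linearly reductive $G$ it follows from \cite{AOV}; see also \cite{We}. Sa\"idi \cite{Sa} lifts torsors of degree $p$ when the lift of the group may be chosen.

The closest work is that of Andreatta and Gasbarri \cite{AG}. They show that torsors on smooth curves can be deformed when $G$ is commutative, its Lie algebra has dimension at most one, and the torsor does not come from a proper subgroup. Our \ref{SS:monogenic} extends that case, and the use of deformations of the curve to remove the obstruction goes back to them. Uniserial unipotent group schemes, which appear in Section \ref{S:groups}, are studied in \cite{FRV,Go}. The count of equations is Mori's method, as presented in \cite{Ko}. The use of the flat closure of a generic stabilizer in Section \ref{S:finite} is taken from Olsson's appendix \cite[Appendix C]{AOV}.

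Our results concern the flatness and finiteness statements of \cite{AOV}, and not properness. That already fails for $\mathbb Z/p$ \cite[\S1.3]{AOV}, and we construct neither a compactification nor a Gromov--Witten theory for wild targets. We also leave aside the quasi-compactness asked about in \cite[Question 1.5]{AOV}.

\section{Finite group schemes}\label{S:groups}

In this section $k$ is algebraically closed of characteristic $p$, and $G$ is a finite group scheme over $k$. Subgroups are subgroup schemes. By spreading out, the involvement of $\alpha_p$, $\alpha_p\times\alpha_p$ or $B_r$ is unaffected by enlarging $k$.

We use two standard facts. An infinitesimal group containing no $\alpha_p$ is diagonalizable \cite[IV, \S3, 3.7]{DG}. An infinitesimal group containing no $\mu_p$ is unipotent, and so has a central series with factors $\alpha_p$ \cite[XVII, 4.3.1 and 3.5]{SGA3}. In particular, $\alpha_p$ is involved in $G$ if and only if it is a subgroup of $G$.

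Let $\Delta$ be the largest diagonalizable subgroup of the center of $G^0$, and put
$$
N=G^0/\Delta,\qquad \Gamma=G(k).
$$
Since $G=G^0\rtimes\Gamma$, the subgroup $\Delta$ is normal in $G$, and $G/\Delta=N\rtimes\Gamma$.

\begin{lem}\label{L:dichotomy}
If $N$ is unipotent, then $B_p$ is not involved in $G$. Otherwise there are a subgroup $G_1\subset G^0$, a surjection $G_1\to B_p$, and a homomorphism $\mu_{p^m}\to G_1$ whose image in $B_p$ is $\mu_p$.
\end{lem}

\begin{proof}
If $N$ is unipotent then $G^0$ is nilpotent, whereas $B_p$ is connected and not nilpotent.

Otherwise $N$ contains a copy of $\mu_p$. Its preimage $D\subset G^0$ contains no $\alpha_p$, so it is diagonalizable. If $\mu_p$ were central in $N$, then $D$ would be normal in the connected group $G^0$, hence central. This contradicts the choice of $\Delta$. Therefore $\mu_p$ acts nontrivially on $\cO_N$ and, being linearly reductive, on $\Lie N$.

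We can thus find a generator $x$ of $\Lie\mu_p$ and an element $y\ne0$ of $\Lie N$ with $x^{[p]}=x$ and $[x,y]=y$. In the restricted Lie algebra generated by $x$ and $y$, the elements $y^{[p]^i}$ with $i\ge1$ span a central restricted ideal, and the quotient is $\Lie B_p$. The corresponding subgroup of height one of $N$ surjects onto $B_p$. Let $G_1$ be its preimage in $G^0$, and let $\mu_{p^m}$ be a cyclic factor of $D$ which maps onto $\mu_p$.
\end{proof}

\begin{prop}\label{P:uniserial}
Let $N$ be an infinitesimal unipotent group of order $p^h$ in which $\alpha_p\times\alpha_p$ is not involved. Then the subgroups of $N$ are normal and form a chain
$$
1=N_0\subset N_1\subset\dots\subset N_h=N,\qquad N_{i+1}/N_i\simeq\alpha_p.
$$
Moreover, either $\dim\Lie N\le1$, or $N$ is commutative and its Cartier dual satisfies $\dim\Lie N^\vee\le1$.
\end{prop}

\begin{proof}
If $N\neq1$, choose a central $\alpha_p\subset N$. It is the only copy of $\alpha_p$, because together with a second one it would generate $\alpha_p\times\alpha_p$. So it lies in every nontrivial subgroup, and the first assertion follows by induction.

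Suppose that $d=\dim\Lie N\ge2$. The kernel of Frobenius has order $p^d$, so the image of Frobenius is $N_{h-d}^{(p)}$. Hence $N/N_{h-2}$ has height one, and $\alpha_{p^2}$ is not a quotient of $N$. A nonzero homomorphism $N\to\GG_a$ therefore has image $\alpha_p$ and kernel $N_{h-1}$. It follows that $\Hom(N,\GG_a)$ is spanned by one element $\lambda$. For commutative $N$ this space is $\Lie N^\vee$, so it remains to prove commutativity.

We show by descending induction on $i$ that $Q=N/N_i$ is commutative. We may assume $i\le h-2$ and that $\overline Q=N/N_{i+1}$ is commutative. The commutator of $Q$ is a biadditive map $\overline Q\times\overline Q\to\alpha_p\subset\GG_a$. As an element of $\cO_{\overline Q}\otimes\cO_{\overline Q}$ it is primitive in each variable, so it is a multiple of $\lambda\otimes\lambda$. Thus $A=N_{h-1}/N_i$ is central in $Q$, with quotient $\alpha_p$.

Embed $A$ in a smooth commutative group $A'$, for instance the units of its group algebra. Pushing out gives a central extension $Q'\supset Q$ of $\alpha_p$ by $A'$. The map $Q'\to\alpha_p$ is smooth, so some $x\in\Lie Q'$ maps to a generator of $\Lie\alpha_p$. The restricted Lie algebra generated by $x$ is abelian. It defines a commutative subgroup $A''\subset Q'$ mapping onto $\alpha_p$. Then $Q'$ is a quotient of $A'\times A''$, and is commutative.
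\end{proof}

\begin{defn}
The group $G$ is \emph{narrow} if neither $\alpha_p\times\alpha_p$ nor $B_p$ is involved in it. It is \emph{balanced} if it is narrow and no $B_r$ with $r\nmid p-1$ is involved in it. In characteristic $0$ every finite group is declared narrow and balanced. Over a base, these words refer to all geometric fibers.
\end{defn}

If $G$ is narrow, then $N$ is unipotent by Lemma \ref{L:dichotomy}, and Proposition \ref{P:uniserial} applies to it. We call the groups $N_{i+1}/N_i$ the \emph{layers} of $G$. On each layer $\Gamma$ acts through a character $\Gamma\to k^\times$.

\begin{lem}\label{L:balanced}
A narrow group is balanced if and only if all these characters take values in $\FF_p^\times$.
\end{lem}

\begin{proof}
If $\gamma\in\Gamma$ acts on $N_{i+1}/N_i$ by a root of unity of order $r$, then $N_{i+1}\rtimes\langle\gamma\rangle$ surjects onto $B_r$. This gives one implication.

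Conversely, let a subgroup $G_1\subset G$ surject onto $B_r$. As $G$ is narrow, $p\nmid r$. Choose $\gamma\in G_1(k)$ mapping to a generator of $\mu_r$. Intersect $G_1^0$ with the preimages of the $N_i$, and consider the first of these intersections which maps nontrivially to $\alpha_p\subset B_r$. It is not the diagonalizable group $G_1^0\cap\Delta$. It therefore yields a $\gamma$-equivariant isomorphism of a layer with $\alpha_p$. So $\gamma$ acts on that layer with order $r$.
\end{proof}

\section{Interlude: counting equations}\label{S:count}

The stacks of torsors used below are algebraic and locally of finite presentation by \cite[Theorem 1.2]{HR}. The stack $\fM^\tw_{g,n}$ of twisted curves is smooth over $\mathbb Z$ of relative dimension $3g-3+n$, and locally quasi-finite over the stack of pointed nodal curves \cite[Appendix A]{AOV}.

\subsection{Dimension}\label{SS:dim}
Let $\cZ$ be an algebraic stack, locally of finite type over an algebraically closed field $k$, with finite automorphism groups. For $z\in\cZ(K)$ with $K$ algebraically closed, let $\td(z)$ be the least transcendence degree over $k$ of an algebraically closed subfield over which $z$ is defined. Passing to a flat, locally quasi-finite cover by a scheme shows that $\td(z)$ is the dimension of the closure of $z$. Hence $\td(z)\le\dim_z\cZ$ and $\dim\cZ=\sup_z\td(z)$.

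For a morphism $f\colon\cZ\to\cZ'$ of such stacks we have
\begin{equation}\label{E:dim}
\dim\cZ=\sup_{z'}\bigl(\td(z')+\dim\cZ_{z'}\bigr).
\end{equation}
We say that $f$ has \emph{finite fibers} if each geometric fiber has finitely many objects up to isomorphism. In that case $\td(z)=\td(f(z))$.

\subsection{The virtual dimension}
Using the regular representation, embed $G$ in a general linear group $H$. The quotient $W=H/G$ is smooth and affine. Let $\fh=\Lie H$, and let $\fw$ be the tangent space of $W$ at its base point. These are representations of $G$ of the same rank. For a $G$-torsor $P$ on a twisted curve $\cC$ over an algebraically closed field, put
$$
v(P)=\chi(\cC,\fw_P)-\chi(\cC,\fh_P),
$$
where $V_P$ is the vector bundle associated with a representation $V$.

The determinant of $V_P$ is torsion. So for smooth $\cC$ the Riemann--Roch formula reads
\begin{equation}\label{E:RR}
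\chi(\cC,V_P)=(1-g)\dim V-\sum_x\age_x(V_P).
\end{equation}
Here $x$ runs over the stacky points. If the stabilizer at $x$ is $\mu_r$, then $\age_x$ is the additive function on its representations which takes the value $a/r$ on the $a$-th power of the tangent character, for $0\le a<r$. The formula is obtained by pushing forward to the coarse curve, as in \cite[Theorem 7.2.1]{AGV}. That computation uses only the grading defined by $\mu_r$, and is valid also when $p\mid r$. For nodal $\cC$ one applies \eqref{E:RR} to the normalization and subtracts, at each node, the dimension of the invariants in the fiber.

\begin{lem}\label{L:v}
Let $G$ be a finite group scheme over an algebraically closed field.
\begin{enumerate}
\item[(i)] If $\cC$ has no stacky points, or if $G$ is balanced, then $v(P)=0$.
\item[(ii)] If $G$ is narrow but not balanced, there are a subgroup $G_1\subset G$, an integer $n$, and a point $P$ of $\cK_{0,n}(\cB G_1)$ with $v(P)>0$.
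\end{enumerate}
\end{lem}

\begin{proof}
Without stacky points, (i) is immediate from \eqref{E:RR}. In characteristic $0$ we have $\fh=\fw$. Assume then that the characteristic is $p$ and that $G$ is narrow.

Let $I$ be the ideal of $G$ in the local ring $(\cO_{H,e},\fm)$. The dual of $\fh\to\fw$ is the complex $I/\fm I\to\fm/\fm^2$. This is the fiber $\ell_G$ at $e$ of the cotangent complex of $G$, on which $G$ acts by conjugation. Its cohomology depends functorially on $G^0$. In particular $\Delta$, being central in $G^0$, acts trivially on the cohomology.

Let $\gamma\in\Gamma$ have order prime to $p$. By the transitivity triangle, the class of $\ell_K$ as a virtual representation of $\langle\gamma\rangle$ is additive in $\gamma$-equivariant extensions of finite group schemes $K$. If $K$ has height one, then $\cO_K$ is equivariantly the quotient of the symmetric algebra on $(\Lie K)^*$ by the $p$-th powers of the linear forms. Consequently, if $G^0$ has a $\gamma$-stable normal series whose factors have height one and Lie algebras $\fg_j$, then
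\begin{equation}\label{E:class}
[\fw]-[\fh]=\sum_j\bigl([\fg_j^{(p)}]-[\fg_j]\bigr)
\end{equation}
as virtual representations of $\langle\gamma\rangle$. The eigenvalues of $\gamma$ on $\fg_j^{(p)}$ are the $p$-th powers of those on $\fg_j$.

Take the series formed by the Frobenius kernels of $\Delta$ and the preimages of the $N_i$. A diagonalizable factor contributes zero, because its character group gives $\fg_j$ a $\gamma$-stable $\FF_p$-structure. A layer with character $\psi$ contributes $[\psi^p]-[\psi]$.

At a stacky point, $P$ is given by a homomorphism $\mu_r\to G$. The infinitesimal part of $\mu_r$ lands in $\Delta$, because $N$ is unipotent. If $G$ is balanced, it follows from Lemma \ref{L:balanced} that $\fw$ and $\fh$ are isomorphic as representations of $\mu_r$. This proves (i).

For (ii), choose $\gamma$, of order $r$ prime to $p$, which acts on some layer by a scalar outside $\FF_p$. Let $N_{i+1}/N_i$ be the lowest such layer, and let $\psi$ be the corresponding character of $\langle\gamma\rangle$, of order $m$. Let $G_1$ be generated by $\gamma$ and the preimage of $N_{i+1}$. For $G_1$ the class \eqref{E:class} is $[\psi^p]-[\psi]$.

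Let $Y$ be the smooth projective curve $y^r=f(x)$, with $f$ squarefree of degree $n=3r$, and let $\cC=[Y/\mu_r]$. Identify $\mu_r$ with $\langle\gamma\rangle$ in such a way that the line bundle defined by $\psi$ has age $1-1/m$ at each of the $n$ markings. The character $\psi^p\ne\psi$ also has order $m$, so its age is smaller. By \eqref{E:RR}, the $G_1$-torsor induced by $Y\to\cC$ has $v>0$.
\end{proof}

\begin{prop}\label{P:count}
Let $G$ be finite and flat over a locally noetherian scheme $T$. Let $\fM$ be an algebraic stack smooth over $T$, let $\cC\to\fM$ be a twisted curve, and put $\cZ=\underline{\Hom}_{\fM}(\cC,\cB G)$. Let $z=(m,P)$ be a geometric point of $\cZ$ over $t\to T$.
\begin{enumerate}
\item[(i)] We have $\dim_z\cZ_t\ge\dim_m\fM_t+v(P)$. If equality holds, then $\cZ\to T$ is syntomic at $z$.
\item[(ii)] Equality holds if $\fM=\fM^\tw_{g,n}\times T$, the curve $\cC_m$ is smooth, and $P$ is generically reduced.
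\end{enumerate}
\end{prop}

\begin{proof}
After a flat local base change we may assume that $T$ is local, with algebraically closed residue field $K$, and that $z$ is a $K$-point. Coherent sheaves on twisted curves have no $H^2$. So the stack of $H$-torsors on $\cC/\fM$ is smooth over $\fM$, of relative dimension $-\chi(\fh_P)$ at the torsor $\mc E$ induced by $P$.

Choose a smooth chart $B$ of this stack, with a $K$-point $b$ over $\mc E$. The pullback $\Sigma$ of $\cZ$ to $B$ is the algebraic space of sections of the smooth affine morphism $\mc E_B/G\to\cC_B$. Let $s\in\Sigma$ be the point over $b$ given by $P$. The relative tangent bundle along $s$ is $\fw_P$. Put $h^i=\dim H^i(\cC_m,\fw_P)$.

Along a small extension with kernel $J$, a section lifts locally, and the lifts form a torsor under $\fw_P\otimes J$. So $\Sigma\to B$ has tangent space $H^0(\fw_P)$ and a complete obstruction theory with values in $H^1(\fw_P)$. By the standard argument \cite[I.2.10]{Ko},
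\begin{equation}\label{E:presentation}
\widehat\cO_{\Sigma,s}\simeq\widehat\cO_{B,b}[[x_1,\dots,x_{h^0}]]/(f_1,\dots,f_{h^1}).
\end{equation}
This gives the inequality. If equality holds, the $f_i$ form a regular sequence in the regular ring $\widehat\cO_{B_t,b}[[x_1,\dots,x_{h^0}]]$. Since $B$ is smooth over $T$, the local criterion of flatness gives the rest of (i).

For (ii), consider the exact sequence of tangent spaces
$$
0\to H^0(\fw_P)\to T_s\Sigma_t\to T_bB_t\xrightarrow{\ o\ }H^1(\fw_P),
$$
where $o$ is the obstruction to extending $s$. If $o$ is surjective, then $\dim_s\Sigma_t\le\dim_bB_t+h^0-h^1$, which is the reverse inequality. We prove surjectivity.

The section $s$ amounts to an $H$-equivariant map $\mc E\to W$. This map is flat, and its fibers are isomorphic to $P$. It is therefore smooth over a dense affine open $U\subset\cC_m$, which we take disjoint from the markings. Its differential is a map $\mathrm{At}(\mc E)\to\fw_P$ from the sheaf of $H$-invariant vector fields on $\mc E$, and is surjective over $U$.

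Let $U'$ be the preimage of an affine open of the coarse curve containing the complement of $U$. Any class in $H^1(\fw_P)$ is represented by a section over the affine scheme $U\cap U'$. Lift this section to a section $\xi$ of $\mathrm{At}(\mc E)$. Glue the trivial deformations of $(U,\mc E)$ and $(U',\mc E)$ over $K[\epsilon]$ by means of $1+\epsilon\xi$. The result is a first order deformation of the pointed twisted curve together with its $H$-torsor, and it lifts to $T_bB_t$. Its image under $o$ is the given class, up to sign.
\end{proof}

\begin{lem}\label{L:quotient}
Let $G\to G'$ be a surjection of finite group schemes over an algebraically closed field, and let $C$ be a smooth projective curve. If a $G$-torsor $P$ on $C$ induces the $G'$-torsor $P'$, then
$$
\dim_P\Bun_G(C)\ge\dim_{P'}\Bun_{G'}(C).
$$
\end{lem}

\begin{proof}
Embed $G$ diagonally in $G'\times H$. The quotient is isomorphic to $H/\ker(G\to G')$, so it is smooth and affine of dimension $\dim H$. Let $\fw'$ be its tangent space at the base point. Then \eqref{E:presentation} holds with $\fw'$ in place of $\fw$, for a smooth chart $B$ of $\Bun_{G'}(C)\times\Bun_H(C)$. Its proof did not use that $B$ is smooth over the ground field. Since $\chi(\fw'_P)=\chi(\fh_P)$ by \eqref{E:RR}, the lemma follows.
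\end{proof}

\section{Finiteness}\label{S:finite}

All stacks in this section are of finite type over an algebraically closed field $k$. We shall repeatedly use two remarks. A finite morphism to a reduced stack has only finitely many sections. If the target is normal, a section over the generic points extends uniquely.

By the first remark, if $G_1\subset G$ are finite group schemes and $\cC$ is a twisted curve, then $\Bun_{G_1}(\cC)\to\Bun_G(\cC)$ has finite fibers. Indeed, the reductions of $P$ to $G_1$ are the sections of $P/G_1\to\cC$.

\begin{lem}\label{L:descent}
Let $\mc G\to\mc X$ have finite diagonal. Let $\mc V\to\mc X$ be either a smooth surjection onto a reduced stack, or the normalization of a twisted curve. Then pullback to $\mc V$ is finite-to-one on isomorphism classes of sections of $\mc G$.
\end{lem}

\begin{proof}
In both cases $\mc V\times_{\mc X}\mc V$ is reduced, and $\cO_{\mc X}$ is the equalizer of the two maps from the direct image of $\cO_{\mc V}$ to that of $\cO_{\mc V\times_{\mc X}\mc V}$. For a twisted curve this is checked on the flat chart $zw=0$.

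Fix a section $\sigma$ over $\mc V$. A section $s$ with an isomorphism $s_{\mc V}\simeq\sigma$ determines an isomorphism between the two pullbacks of $\sigma$ to $\mc V\times_{\mc X}\mc V$. There are finitely many of these. If $s$ and $s'$ determine the same one, then the isomorphism $s_{\mc V}\simeq s'_{\mc V}$ descends, because $\Isom(s,s')$ is affine over $\mc X$.
\end{proof}

\begin{thm}\label{T:finite}
Let $\mc X$ be a proper stack with finite diagonal, which is either normal or a twisted curve. Let $\mc G\to\mc X$ have finite diagonal. Assume that each geometric fiber has a single object up to isomorphism, and that the automorphism group of this object contains no $\alpha_p$. Then $\mc G\to\mc X$ has finitely many sections up to isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{L:descent} we may assume that $\mc X$ is normal. Choose a smooth surjection $V\to\mc X$ from a scheme, and let $K$ be the function field of a component of $V$. By the same lemma and the normality of $V$, it is enough to show that the sections fall into finitely many classes over $K$. Fix a section $s$, and let $A=\Isom(s,s)$, a finite group scheme over $\mc X$.

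{\sc Step 1: sections as torsors.} Call a normal variety $U\to\mc X$ \emph{good} if the closure $A'_U$ of the generic fiber of $A_U$ is flat over $U$. It is then a subgroup scheme. For another section $s'$, the quotient $\Isom(s,s')_U/A'_U$ is finite over $U$, and is an isomorphism over the generic point. So it has a section. Thus $s'_U$ is the twist of $s_U$ by an $A'_U$-torsor whose generic fiber is that of $\Isom(s,s')_U$.

The fibers of $A'_U$ have diagonalizable identity components. Over a strict henselization of $U$, the identity component of $A'_U$ is finite and flat with diagonalizable closed fiber. It is therefore diagonalizable \cite[X]{SGA3}, and all its fibers are infinitesimal. We obtain an exact sequence
$$
1\to\Delta_U\to A'_U\to\Gamma_U\to1,
$$
with $\Delta_U$ infinitesimal of multiplicative type and $\Gamma_U$ finite \'etale.

From now on, $U$ is a good smooth affine open of $V$ with function field $K$.

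{\sc Step 2: the \'etale part.} By Chow's lemma \cite[Theorem 1.1]{Ol} there are a finite extension $L/K$ and a normal projective model $D$ of $L$ such that $\Spec L\to\mc X$ extends to $D$. After blowing up \cite[I.5.2.2]{RG} and normalizing, $D$ is good. By Step 1, the $\Gamma_L$-torsor attached to any section extends to a $\Gamma_D$-torsor.

There are finitely many $\Gamma_D$-torsors, since $\pi_1(D)$ is topologically finitely generated \cite[X.2.9]{SGA1}. The map $H^1(K,\Gamma_K)\to H^1(L,\Gamma_L)$ has finite fibers, and $H^1(U,\Gamma_U)\to H^1(K,\Gamma_K)$ is injective. So the sections give rise to finitely many $\Gamma_U$-torsors.

{\sc Step 3: the multiplicative part.} A nonempty fiber of $H^1(U,A'_U)\to H^1(U,\Gamma_U)$ is a quotient of $H^1(U,\Delta')$, for a twisted form $\Delta'$ of $\Delta_U$. Let $U'\to U$ be a connected finite \'etale cover splitting $\Delta'$. The group $\Delta'$ has no nontrivial sections over the reduced scheme $U'\times_UU'$, so $H^1(U,\Delta')$ injects into $H^1(U',\Delta')$.

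It remains to see that $H^1(U',\mu_m)$ is finite for every $m$. This group is an extension of $\Pic(U')[m]$ by $\cO(U')^\times/m$. The group $\cO(U')^\times/k^\times$ is finitely generated. The group $\Pic(U')$ is the quotient of the class group of a normal projective completion by a finitely generated subgroup. By the theorem of the base \cite[Chapter 6]{La}, that class group is an extension of a finitely generated group by the points of an abelian variety. Hence both terms are finite.
\end{proof}

\begin{cor}\label{C:question}
Let $\mc Y$ be a stack with finite diagonal and coarse space $Y$. The following are equivalent.
\begin{enumerate}
\item[(i)] No stabilizer of a geometric point of $\mc Y$ contains $\alpha_p$.
\item[(ii)] The map $\underline{\Hom}(\mc X,\mc Y)\to\underline{\Hom}(\mc X,Y)$ has finite fibers for every $\mc X$ as in Theorem \ref{T:finite}.
\item[(iii)] It has finite fibers for every elliptic curve $\mc X$.
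\end{enumerate}
\end{cor}

\begin{proof}
For (i)$\Rightarrow$(ii), apply the theorem to $\mc G=\mc X\times_Y\mc Y$. Clearly (ii) implies (iii). Suppose that a stabilizer $G$ contains $\alpha_p$, and let $E$ be a supersingular elliptic curve. Then $H^1(E,\alpha_p)=H^1(E,\cO_E)$ is infinite, so $E$ carries infinitely many $G$-torsors. Through the fully faithful morphism $\cB G\to\mc Y$ they give infinitely many lifts of a constant map to $Y$.
\end{proof}

\begin{rem}
Some hypothesis on $\mc X$ is needed even for tame $\mc Y$. A cuspidal cubic in characteristic $p$ has $\Pic^0=\GG_a$, and so carries infinitely many $\mu_p$-torsors.
\end{rem}

\section{Reduction of spaces of torsors}\label{S:main}

Let $G$ again be finite and flat over a locally noetherian scheme $S$. We begin with a fixed family of curves.

\begin{thm}\label{T:relative}
The following are equivalent.
\begin{enumerate}
\item[(i)] The group $\alpha_p$ is not involved in $G$.
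\item[(ii)] For every twisted curve $\cC$ over an $S$-scheme $T$, the morphism $\Bun_G(\cC)\to T$ has finite fibers.
\item[(iii)] For every such curve, $\Bun_G(\cC)\to T$ is syntomic.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is Corollary \ref{C:question}. Assume that they hold. To prove (iii) it suffices to treat charts of $\fM^\tw_{g,n}\times S$, so we may take $T$ locally noetherian. The group $G$ is balanced, so $v=0$ by Lemma \ref{L:v}. The fibers have dimension $0$, and Proposition \ref{P:count}(i) with $\fM=T$ gives (iii).

Suppose now that a geometric fiber of $G$ contains $\alpha_p$, and work over that point. On a supersingular elliptic curve $E$, the line $H^1(E,\alpha_p)$ shows that $\Bun_G(E)$ has positive dimension at the trivial torsor.

On the other hand, every $G$-torsor $P$ on $\PP^1$ is trivial. Indeed, $P$ reduces to $G^0$, so the direct image of $\cO_P$ is trivialized by a power of Frobenius. It is thus a trivial bundle, and $P\simeq\PP^1\times\Spec H^0(\cO_P)$ has a section. By Lemma \ref{L:descent}, a nodal cubic carries finitely many $G$-torsors.

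The family of smooth or nodal Weierstrass cubics has a connected base and contains both curves. So the relative dimension of $\Bun_G$ is not constant along the trivial torsor, and (iii) fails.
\end{proof}

We now let the curve vary.

\begin{thm}\label{T:absolute}\leavevmode
\begin{enumerate}
\item[(i)] Fix $(g,n)$ with $g\ge1$. Then $\cK^\circ_{g,n}(\cB G)$ is syntomic over $S$ of relative dimension $3g-3+n$ if and only if $G$ is narrow.
\item[(ii)] The stacks $\cK_{g,n}(\cB G)$ are syntomic over $S$ of relative dimension $3g-3+n$ for all $(g,n)$ if and only if $G$ is balanced.
\end{enumerate}
In each case, if the condition on $G$ fails, then some fiber has dimension greater than $3g-3+n$.
\end{thm}

\subsection{Sufficiency: setup and strategy}
Let $\cT_{g,n}(G)$ be the stack of pairs $(\cC,P)$, where $\cC$ is a twisted curve whose pointed coarse curve is stable of type $(g,n)$, and $P$ is any $G$-torsor on $\cC$. It contains $\cK_{g,n}(\cB G)$ as the open substack where $\cC\to\cB G$ is representable. Its automorphism groups are finite, and it is functorial in $G$.

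By Lemma \ref{L:v}(i) and Proposition \ref{P:count}(i), sufficiency in both parts of the theorem follows from the statement below, over an algebraically closed field $k$.

\begin{prop}\label{P:bound}
Let $G$ be narrow, and let $(\cC,P)$ be a geometric point of $\cT_{g,n}(G)$. Assume that $\cC$ has no stacky points, or that $G$ is balanced. Then
$$
\td(\cC,P)\le3g-3+n.
$$
\end{prop}

We first reduce to smooth curves and to $\Delta=1$, and then treat in turn the two alternatives of Proposition \ref{P:uniserial}.

\subsection{Two reductions}
Let $\cC_j$ be the components of the normalization of $\cC$. With the branches of the nodes as extra markings they are stable, of types $(g_j,n_j)$ say. If the pairs $(\cC_j,P|_{\cC_j})$ are all defined over an algebraically closed subfield, then so is $\cC$. By Lemma \ref{L:descent} and \ref{SS:dim}, so is $P$. Since $\sum(3g_j-3+n_j)\le3g-3+n$, we may assume that $\cC$ is smooth.

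Next apply Theorem \ref{T:finite} to the gerbe of lifts of a $G/\Delta$-torsor. It shows that $\cT_{g,n}(G)\to\cT_{g,n}(G/\Delta)$ has finite fibers. We may therefore assume that $G=N\rtimes\Gamma$ with $N$ unipotent. If $N=1$, the same theorem gives $\td(\cC,P)=\td(\cC)\le3g-3+n$. This includes the case of characteristic $0$.

\subsection{The case when $\Lie N$ has dimension one}\label{SS:monogenic}
Here $\cO_N\simeq k[x]/(x^{p^h})$, and we argue by induction on $h$. If $P$ is generically reduced, then $\cT_{g,n}(G)$ has dimension $3g-3+n$ at $(\cC,P)$, by Proposition \ref{P:count}(ii) and Lemma \ref{L:v}(i). The bound follows.

Otherwise we claim that $P$ reduces to $G'=N_{h-1}\rtimes\Gamma$. The inductive hypothesis, applied to the reduction, then gives the bound.

Let $L$ be the residue field of a generic point of the \'etale cover $P/N$ of $\cC$. Over $L$ the torsor $P$ is an $N$-torsor $\Spec A$. The algebra $A$ is not reduced, since $\Gamma$ permutes the generic points transitively. Over $\overline L$ it becomes $\overline L[x]/(x^{p^h})$. As $L$ is infinite, $A$ is generated by one element, and so
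$$
A=L[y]/(y^{p^h}-a).
$$
Because $A$ is not reduced, $a$ is a $p$-th power in $L$.

The subgroup $N_{h-1}$ is the kernel of the $(h-1)$-st iterate of Frobenius. Its invariants in $A$ are thus generated by $z=y^{p^{h-1}}$, and form the nonreduced algebra $L[z]/(z^p-a)$. This algebra is obtained from the generic fiber of $P/G'\to\cC$ by a separable extension. Hence that generic fiber is a nonreduced local algebra of prime degree $p$. Its residue degree is then $1$, so it has a rational point. The point extends to a section because $\cC$ is normal. This proves the claim.

\subsection{The case when $\Lie N^\vee$ has dimension one}
Here $N$ is commutative. Put $G^*=N^\vee\rtimes\Gamma$, with the contragredient action. This group is narrow. The characters of its layers are the inverses of those of $G$, so it is balanced if $G$ is. Thus \ref{SS:monogenic} applies to $G^*$.

Both $\cT_{g,n}(G)$ and $\cT_{g,n}(G^*)$ map to $\cT_{g,n}(\Gamma)$. By \eqref{E:dim}, it suffices to show that their fibers over a point $(\cC,Q)$ have the same dimension, where $\cC$ is smooth and has no stacky points unless $G$ is balanced. Let $\mc A$ be the twist of $N$ by the $\Gamma$-torsor $Q$. Over every algebraically closed extension, the objects of the two fibers are classified by $H^1(\cC,\mc A)$ and $H^1(\cC,\mc A^\vee)$. By \ref{SS:dim}, these functors determine the dimensions.

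We use the duality theorem of Artin and Milne \cite{AM}, \cite[III.11]{Mi}, in the following form. Let $A$ be a finite flat commutative group scheme of $p$-power order on a smooth projective curve $C$ over an algebraically closed field. Then the groups $H^i(C,A)$ are the points of perfect unipotent algebraic groups, compatibly with extension of the field. The identity components of $H^i(C,A)$ and $H^{3-i}(C,A^\vee)$ are naturally Serre dual. In particular they have the same dimension.

Suppose first that $\cC=C$ has no stacky points. Then $\mc A$ is filtered by group schemes $\ker(F\colon\mc L\to\mc L^{p})$, where the $\mc L$ are torsion line bundles. For each of these we have $\chi(\mc L)=\chi(\mc L^p)$, and cohomology is concentrated in degrees $1$ and $2$. By additivity and duality,
\begin{equation}\label{E:dual}
\dim H^1(C,\mc A)=\dim H^2(C,\mc A)=\dim H^1(C,\mc A^\vee).
\end{equation}

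Now suppose that $G$ is balanced. Let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on all layers, so that $\Lambda=\Gamma/\Gamma_0$ has order prime to $p$. An automorphism of order prime to $p$ which is trivial on the layers is trivial on $\Lie N$, hence on $N$. So $\Gamma_0$ acts on $N$ through a $p$-group.

Let $\cC'=Q/\Gamma_0$, and let $C'$ be its coarse curve, possibly disconnected. A torsor on $\cC'$ under a constant $p$-group descends to $C'$, because $\mu_r$ has no nontrivial homomorphism to such a group. Hence $\mc A|_{\cC'}$ is the pullback of a $\Lambda$-equivariant group scheme $\mc A'$ on $C'$, with constant layers $\alpha_p$. Since $\cC'$ is tame, $\cO$ has the same cohomology on $\cC'$ as on $C'$. The same then holds for $\alpha_p$, and for $\mc A'$. Therefore
$$
H^i(\cC,\mc A)=H^i(C',\mc A')^\Lambda,\qquad H^i(\cC,\mc A^\vee)=H^i(C',\mc A'^\vee)^\Lambda.
$$

Taking $\Lambda$-invariants is exact and compatible with duality. Each layer of $\mc A'$ is $\ker(F\colon\mc L\to\mc L^p)$, where $\mc L$ is $\cO_{C'}$ linearized by a character $\Lambda\to\FF_p^\times$. So $\mc L\simeq\mc L^p$ equivariantly. Both equalities in \eqref{E:dual} therefore hold for the invariant parts. This proves Proposition \ref{P:bound}, and with it the sufficiency in Theorem \ref{T:absolute}. \qed

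\subsection{Necessity}
We work over a geometric point of $S$. Recall from Section \ref{S:finite} that induction from a subgroup has finite fibers. So it is enough to find excess dimension for some subgroup $G_1\subset G$. Let $g\ge1$.

Suppose that $G_1$ surjects onto $\alpha_p\times\alpha_p$. The nonordinary curves form a nonempty divisor in $\mc M_{g,n}$. This is classical for $g=1$. For $g\ge2$ it follows from \cite[Theorem 2.3]{FG}, as the general member of each boundary divisor is ordinary. Let $C$ be a geometric generic point of a component, so that $\td(C)=3g-4+n$.

The vector space $H^1(C,\alpha_p)=\ker(F\mid H^1(C,\cO))$ is nonzero. So $\Bun_{\alpha_p\times\alpha_p}(C)$ has dimension at least $2$ at the trivial torsor. By Lemma \ref{L:quotient}, so does $\Bun_{G_1}(C)$. By \eqref{E:dim},
$$
\dim\cK^\circ_{g,n}(\cB G_1)\ge3g-2+n.
$$

Suppose that $B_p$ is involved in $G$, and take $\mu_{p^m}\to G_1\to B_p$ as in Lemma \ref{L:dichotomy}. Let $C$ be a geometric generic point of $\mc M_{g,n}$. Being ordinary, it carries a line bundle of order exactly $p^m$. This gives a $\mu_{p^m}$-torsor, and hence a $G_1$-torsor $P$. The associated $B_p$-torsor $P'$ is induced from a nontrivial $\mu_p$-torsor, with line bundle $\mc L$ of order $p$.

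The $B_p$-torsors lifting this $\mu_p$-torsor are classified by $H^1$ of $\ker(F\colon\mc L\to\mc L^p\simeq\cO)$. As $H^0(C,\mc L)=0$, that group contains the line $H^0(C,\cO)$. So $\Bun_{B_p}(C)$ has positive dimension at $P'$. By Lemma \ref{L:quotient} and \eqref{E:dim}, we again have $\dim\cK^\circ_{g,n}(\cB G_1)\ge3g-2+n$.

Finally, suppose that $G$ is narrow but not balanced. Lemma \ref{L:v}(ii) and Proposition \ref{P:count}(i) give $G_1$ and $n$ with $\dim\cK_{0,n}(\cB G_1)>n-3$. The proof of Theorem \ref{T:absolute} is complete. \qed

\begin{cor}\label{C:lift}
Let $R$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p$. Let $G$ be finite and flat over $R$, and let $g\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] The group $\alpha_p\times\alpha_p$ is not a subquotient of $G_k$.
\item[(ii)] The stack $\cK^\circ_{g,0}(\cB G)$ is flat over $R$.
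\item[(iii)] Every pair $(C,P)$ over $k$, with $C$ a smooth projective curve of genus $g$ and $P$ a $G_k$-torsor, lifts to a finite extension of $R$.
\end{enumerate}
\end{cor}

\begin{proof}
The identity component $G^0$ is finite and flat of $p$-power order. Its geometric generic fiber is a $p$-group, hence nilpotent. The vanishing of an iterated commutator extends from the generic fiber by flatness, so $G^0_k$ is nilpotent. Thus $B_p$ is never involved in $G$, and (i) implies (ii) by Theorem \ref{T:absolute}.

If a scheme is flat and of finite type over $R$, every closed point of its special fiber extends to a point over a finite extension of $R$. Applied to a smooth chart, this shows that (ii) implies (iii).

Assume (iii). The special fiber of $\cK^\circ_{g,0}(\cB G)$ then lies in the closure of the generic fiber, which is \'etale over $\mc M_g$. So the special fiber has dimension $3g-3$, and (i) follows from the last assertion of Theorem \ref{T:absolute}.
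\end{proof}

\section{Example: torsors on elliptic curves}\label{S:example}

Let $k$ be algebraically closed of characteristic $p$.

\subsection{A group of order $p$}
Take $S=\Spec k[a]$ and $G=\ker(F-a\colon\GG_a\to\GG_a)$. This group is \'etale for $a\neq0$, and is $\alpha_p$ for $a=0$. Near a supersingular point of $\mc M_{1,1}$ the Hasse invariant $h$ is an \'etale coordinate. Torsors trivialized at the origin are parametrized by the kernel of $F-a$ on $H^1(\cO)$, that is, by the surface
$$
hx^p=ax.
$$
This surface is syntomic over the $a$-line, as Theorem \ref{T:absolute} requires. It is not flat over the $(a,h)$-plane, since the fiber over the origin is a whole line. This is the failure described by Theorem \ref{T:relative}.

For general groups nothing of the kind survives: Murphy's law, in the sense of \cite{Va}, holds for the reduced stack. The proof rests on a description of torsors which is a case of Nori's theorem on abelian varieties \cite{No}.

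\begin{prop}
Let $Z$ be a reduced projective $k$-scheme. There are a unipotent group scheme $G$ of height one and a scheme $Y$, with a smooth surjection $Y\to Z$ and a smooth morphism $Y\to\cK^\circ_{1,1}(\cB G)_\red$.
\end{prop}

\begin{proof}
Embed $Z$ in the space of lines of a vector space $V$ so that it is the zero set of quadrics. It is then the zero set of forms of degree $p$. Write these forms as $x\mapsto\lambda_j(x^{\otimes p})$, with $\lambda_j$ linear on $V^{\otimes p}$. Let $A$ be the nilpotent associative algebra
$$
A=V\oplus V^{\otimes2}\oplus\dots\oplus V^{\otimes(p-1)}\oplus\Bigl(V^{\otimes p}\big/\bigcap_j\ker\lambda_j\Bigr).
$$
Let $G$ be the Frobenius kernel of the smooth unipotent group $U=1+A$. The scheme $\mc N=\underline{\Hom}(\alpha_p,G)$ is $\{x\in A\mid x^p=0\}$. Hence $\mc N_\red$ is the product of the affine cone over $Z$ with an affine space.

For any family of elliptic curves $E'$, the constant torsors define a closed immersion $\cB G\to\Bun_G(E')$. To see this, let $P$ be a torsor on $E'_T$. Its scheme of sections is separated and of finite type over $T$. It is proper, because $E'$ is normal over a discrete valuation ring and $P$ is finite over it. It is also a pseudo-torsor under $G$, because maps $E'_T\to G$ factor through $T$. Its quotient by $G$ is therefore a proper monomorphism to $T$.

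Let $E$ be supersingular, and let $E'\to E$ be the Frobenius isogeny onto $E$. It is an $\alpha_p$-torsor. By descent, the torsors on $E$ which become constant on $E'$ form the stack $[\mc N/G]$. By the last paragraph this is a closed substack of $\Bun_G(E)$. It contains every geometric point, since a torsor under a group of height one is trivialized by Frobenius. The smooth group $U$ acts on $\mc N$ by conjugation, so $\mc N_\red$ is stable under $G$. Thus
$$
\Bun_G(E)_\red=[\mc N_\red/G].
$$
This stack has the smooth cover $(\mc N_\red\times U)/G\simeq\mc N_\red\times U/G$. Let $Y$ be the open subscheme of the cover where the component in $V$ is nonzero. It is smooth and surjective over $Z$, and it parametrizes nontrivial torsors.

On an ordinary elliptic curve $H^1(\alpha_p)$ vanishes, so all $G$-torsors are trivial. The open substack of nontrivial torsors in $\cK^\circ_{1,1}(\cB G)_\red$ therefore maps to the reduced supersingular locus of $\mc M_{1,1}$. The point $\Spec k$ defined by $E$ is \'etale over that locus. Hence $Y\to\cK^\circ_{1,1}(\cB G)_\red$ is smooth.
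\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. \textbf{20} (2011), 399--477. Numbering as in arXiv:0801.3040.

\bibitem[AG]{AG} F. Andreatta and C. Gasbarri, \emph{Deformation of torsors under monogenic group schemes}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 125--143.

\bibitem[AM]{AM} M. Artin and J. S. Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. \textbf{35} (1976), 111--129.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Tome I, Masson and North-Holland, 1970.

\bibitem[FG]{FG} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

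\bibitem[FRV]{FRV} R. Farnsteiner, G. R\"ohrle and D. Voigt, \emph{Infinitesimal unipotent group schemes of complexity 1}, Colloq. Math. \textbf{89} (2001), 179--192.

\bibitem[Go]{Go} B. Gouthier, \emph{Infinitesimal commutative unipotent group schemes with one-dimensional Lie algebra}, arXiv:2409.11997.

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[No]{No} M. V. Nori, \emph{The fundamental group-scheme of an abelian variety}, Math. Ann. \textbf{263} (1983), 263--266.

\bibitem[Ol]{Ol} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005), 93--106.

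\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sa]{Sa} M. Sa\"idi, \emph{Torsors under finite and flat group schemes of rank $p$ with Galois action}, Math. Z. \textbf{245} (2003), 695--710.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[We]{We} S. Wewers, \emph{Formal deformation of curves with group scheme action}, Ann. Inst. Fourier \textbf{55} (2005), 1105--1165.

\end{thebibliography}

\end{document}
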